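\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{Global convergence to propagating terraces\\ in periodic media}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional reaction-diffusion equations with spatially periodic coefficients and an arbitrary $C^1$ reaction term. Two ordered periodic steady states are always joined by a terrace of steepest pulsating waves, provided that infinitely many platforms are allowed. Our main theorem states that every moving step of this terrace attracts all front-like solutions, uniformly in space and up to a sublinear time shift. The initial datum need not be steep or monotone. The steady states may be degenerate, several speeds may coincide, and other steps may be pinned. We also remove the spectral assumptions from the uniqueness theorems of Giletti and Matano.
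\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\tag{$E$}\label{E}
\partial_t u=\partial_x(a(x)\partial_x u)+f(x,u),\qquad x\in\R,
\end{equation}
where $0<a\in C^2(\R)$ and $f\in C^1(\R^2)$ are $L$-periodic in $x$. The word \emph{periodic} always refers to this period. We suppose that $f(x,0)\equiv0$ and that \eqref{E} has a positive periodic steady state $p$. Nothing else is assumed about the equation. Unless otherwise stated, solutions lie between $0$ and $p$.

The transition from $0$ to $p$ may split into a stack of fronts, called a propagating terrace \cite{DGM,FM}. Giletti and Matano \cite{GM} proved that a solution converges to the minimal terrace under three hypotheses: a finite terrace exists, none of its speeds vanishes, and the initial datum is steeper than all its components. The last one forces $u_0(x+L)\le u_0(x)$, and it is destroyed by arbitrarily small perturbations. Our goal is to describe the propagation without any of the three.

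\subsection{Waves and terraces: definitions}

Let $q^-<q^+$ be periodic steady states. A (pulsating) \emph{wave} connecting the \emph{lower state} $q^-$ to the \emph{upper state} $q^+$ with speed $c$ is an entire solution $q^-<U<q^+$ such that
\[
U(t,x)-q^{\mp}(x)\to0\quad\text{as }x-ct\to\pm\infty,
\]
and such that $U$ is stationary if $c=0$, while $U(t+T,x+L)\equiv U(t,x)$ with $T=L/c$ if $c\ne0$. In the latter case we say that $U$ is \emph{moving}.

\begin{definition}
For $v,w:\R\to\R$, we say that $v$ is \textbf{steeper} than $w$, and write $v\succ w$, if there are no $x_1<x_2$ with $v(x_1)<w(x_1)$ and $v(x_2)>w(x_2)$. For entire solutions, $v\succ w$ means that $v(t,\cdot)\succ w(t,\cdot)$ for all $t$. An entire solution is \textbf{critical} if it is steeper than every entire solution.
\end{definition}

We use the following terminology from \cite{GM}. A \emph{decomposition} is a finite sequence $p=p_0>\dots>p_N=0$ of periodic steady states such that some wave $U_k$ connects $p_k$ to $p_{k-1}$ for each $k$. The $p_k$ and $U_k$ form a \emph{terrace} if the speeds satisfy $c_1\le\dots\le c_N$. A terrace is \emph{semi-minimal} if each $U_k$ is steeper than all waves with the same limiting states. It is \emph{minimal} if, in addition, every $p_k$ belongs to every terrace. Since these finite objects need not exist, we work with the following ones.

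\begin{definition}
A \textbf{platform} is a critical periodic steady state, and $\PP$ is the set of platforms. A \textbf{gap} is a pair $I=(q_I^-,q_I^+)$ of platforms, $q_I^-<q_I^+$, with no platform in between.
\end{definition}

\subsection{Assumptions on the initial data}

A periodic steady state is \emph{stable from above} (\emph{from below}) if it is Lyapunov stable in the uniform norm under nonnegative (nonpositive) periodic perturbations.

\begin{definition}\label{def:front}
A measurable function $0\le u_0\le p$, and the solution starting from it, are called \textbf{front-like} if the following holds.
\begin{enumerate}[$(F1)$]
\item There are spatially periodic solutions $\rho^\pm(t,x)$, continuous for $t\ge0$, such that $\rho^+\to p$ and $\rho^-\to0$ as $t\to+\infty$, and
\[
\liminf_{x\to-\infty}\,(u_0(x)-\rho^+(0,x))\ge0,\qquad \limsup_{x\to+\infty}\,(u_0(x)-\rho^-(0,x))\le0 .
\]
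\item If $0$ is not stable from above, then $u_0=0$ near $+\infty$. If $p$ is not stable from below, then $u_0=p$ near $-\infty$.
\end{enumerate}
\end{definition}

Condition $(F1)$ holds, for instance, if $u_0-p\to0$ at $-\infty$ and $u_0\to0$ at $+\infty$. Some restriction like $(F2)$ is unavoidable, because slowly decaying data select faster waves already for the KPP equation. Any datum equal to $p$ near $-\infty$ and to $0$ near $+\infty$ is front-like, whatever $f$ is.

\subsection{Main results}

We first identify the limiting object.

\begin{theorem}[The critical terrace]\label{th:ex}
The set $\PP$ is compact, totally ordered, and contains $0$ and $p$. Moreover:
\begin{enumerate}[$(i)$]
\item For each gap $I$, a critical wave $U_I$ connects $q_I^-$ to $q_I^+$. Its speed $c_I$ depends only on $I$, and $c_I\le c_J$ if $I$ lies above $J$. If $c_I\ne0$, then $c_I\partial_tU_I>0$ and $U_I$ is unique up to time shifts.
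\item For each $\e>0$, only finitely many gaps satisfy $|c_I|\ge\e$.
\item Only finitely many platforms lie below a given gap of positive speed, or above a given gap of negative speed.
\item Every decomposition contains $\PP$. Hence a decomposition exists if and only if $\PP$ is finite, and then the $U_I$ form a minimal terrace.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.8]{GM}. It is built on the critical solutions of Nadin \cite{N}, and statement $(i)$ is close to results of \cite{DGM,GM,N}.

Let $\underline q$ be the supremum of the $q_I^+$ with $c_I>0$, and $\overline q$ the infimum of the $q_I^-$ with $c_I<0$. If there is no such gap, we set $\underline q=0$, respectively $\overline q=p$. Then $\underline q\le\overline q$, and no gap between these two platforms moves. Our main result is the following.

\begin{theorem}[Convergence of front-like solutions]\label{th:cv}
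Let $u$ be a front-like solution of \eqref{E}.
\begin{enumerate}[$(i)$]
\item For every gap $I$ with $c_I\ne0$ there is a function $m_I(t)=o(t)$ such that, as $t\to+\infty$,
\[
\sup_{x\in\R}\Big|\max\big\{q_I^-(x),\min\{u(t,x),q_I^+(x)\}\big\}-U_I(t+m_I(t),x)\Big|\to0 .
\]
If $I$ lies above another such gap $J$, then $c_J(t+m_J(t))-c_I(t+m_I(t))\to+\infty$.
\item As $t\to+\infty$,
\[
u(t,x)-\sum_{c_I\ne0}\big(U_I(t+m_I(t),x)-q_I^-(x)\big)-(\overline q-\underline q)(x)\,\mathbf 1_{\{x<0\}}\to0
\]
uniformly on $\{|x|\ge\e t\}$ for every $\e>0$. The convergence is uniform on $\R$ if $\underline q=\overline q$, in particular if there is a minimal terrace with nonzero speeds.
\end{enumerate}
\end{theorem}

The steep data of \cite[Theorem 1.11]{GM} are also covered, see Remark \ref{rk:steep}. The theorem does not describe the levels between $\underline q$ and $\overline q$ in the zone $|x|=o(t)$. Convergence to critical solutions can fail there, see Section \ref{sec:zero}.

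For homogeneous equations, convergence to a terrace from general front-like data was proved by Pol\'a\v cik \cite{P}, whose results also cover stationary steps. His proof uses the phase plane, which is not available here. Ding and Matano \cite{DM} obtained a time-periodic version under a non-degeneracy assumption. In spatially periodic media, convergence from non-steep data is known for single fronts, for instance of bistable \cite{DHZ,DLX}, KPP \cite{G,HNRR} or pushed \cite{Guo} type; see \cite{GHR} for convergence along sequences in higher dimensions. For terraces, the closest result we know is due to Giletti and Rossi \cite{GR2}. In any dimension, they determine the spreading speeds of front-like solutions when $0$ and $p$ are linearly stable, no periodic steady state is degenerate, and no speed vanishes. They leave open the convergence of the profiles, the separation of fronts with equal speeds, and the case of zero speeds. In dimension one, Theorem \ref{th:cv} settles the first two questions, for every $f$ and even when other steps are stationary.

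The proof relies on a rigidity property of critical waves. We state it for positive speeds, the other case being symmetric.

\begin{theorem}[Minimal speed and Liouville property]\label{th:liou}
Let $I$ be a gap with $c_I>0$.
\begin{enumerate}[$(i)$]
\item Every wave with upper state $q_I^+$ has speed at least $c_I$, with equality only for the time shifts of $U_I$.
\item An entire solution lying between two time shifts of $U_I$ is a time shift of $U_I$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{th:un}
Let $\mathcal T$ be a terrace, and suppose that either
\begin{enumerate}[$(a)$]
\item $\mathcal T$ is semi-minimal, or
\item for every gap $I$, $q_I^-$ is stable from above and $q_I^+$ is stable from below.
\end{enumerate}
Then the moving waves of $\mathcal T$ are, up to time shifts, exactly the $U_I$ with $c_I\neq0$. If $\mathcal T$ has no zero speed, then it is minimal, and up to time shifts it is the only semi-minimal terrace in case $(a)$ and the only terrace in case $(b)$.
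\end{theorem}

The corresponding statements in \cite{GM} (Theorems 1.13, 1.14 and 4.2) use Assumptions 1.6 and 1.7 of that paper. These require $\partial_uf$ to be dominated, near stable states, by a potential with nonpositive principal eigenvalue. Our results confirm the expectation, expressed in \cite[Remark 1.15]{GM}, that such hypotheses can be relaxed.

\paragraph{Plan of the paper}
Section \ref{sec:pre} collects the comparison tools, and Section \ref{sec:ex} constructs the critical terrace. Section \ref{sec:liou} contains Theorem \ref{th:liou} and related facts on entire solutions. Theorem \ref{th:cv} is proved in Section \ref{sec:cv}. The idea is that the leading edge of a transition must resemble the critical wave at some large times. It then leaves behind a plateau, which cannot be eroded from the rear for energy reasons, and this keeps the edge close to the wave forever. Section \ref{sec:un} treats uniqueness. The last two sections discuss zero speeds and examples.

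\section{Steepness and comparison lemmas}\label{sec:pre}

We make two reductions throughout. First, the reflection $u\mapsto p(-x)-u(t,-x)$ preserves the class of equations, steepness and Definition \ref{def:front}, and it reverses speeds. So we only treat positive speeds. Second, all our results apply to any \emph{pair} $(r,q)$ of periodic steady states $r<q$ in place of $(0,p)$, by subtracting $r$.

A \emph{limit orbit} of $u$ at $(t_n,x_n)$, where $t_n\to+\infty$, is a locally uniform limit of a subsequence of $u(t_n+t,k_nL+x)$, with $k_n=\lfloor x_n/L\rfloor$. By parabolic estimates such limits exist and are entire solutions. We always assume that $x_n-k_nL$ converges, and call its limit $x_0$.

\subsection{The zero number}

The following facts are standard consequences of Angenent's theorem \cite{An} and the maximum principle; see \cite[Section 2]{DGM} and \cite[Section 2]{GM}.

\begin{lemma}\label{lem:z}
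The relation $\succ$ is preserved by pointwise limits. Let $v,w$ be bounded solutions for $t\ge t_0$, with $v(t_0)$ piecewise continuous and $w(t_0)$ continuous.
\begin{enumerate}[$(a)$]
\item If $v(t_0)\succ w(t_0)$, then $v(t)\succ w(t)$ for $t>t_0$. Unless $v\equiv w$, the function $(v-w)(t,\cdot)$ has at most one zero, and its derivative there is negative.
\item Let $v>w$ along a continuous curve $x=\xi(t)$. If $v(t)\succ w(t)$ on $[\xi(t),+\infty)$ for $t=t_0$, then the same holds for $t>t_0$.
\item If $v-w$ is positive near $-\infty$ and negative near $+\infty$, locally uniformly in $t$, then for large $t$ its zeros are simple and their number is finite and constant.
\end{enumerate}
\end{lemma}

By $(a)$, \emph{two entire solutions that are steeper than each other are identical or strictly ordered in $\R^2$.}

\subsection{Exponential supersolutions}

Since $f$ is locally Lipschitz, there is $K>0$ with the following property. If $v$ is a subsolution and $w$ a supersolution, both between $0$ and $p$, and if $|\lambda|\le1$ and $\e,A\ge0$, then
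\begin{equation}\label{lip}
v(0)-w(0)\le\e+Ae^{-\lambda x}\quad\Longrightarrow\quad v(t)-w(t)\le e^{Kt}(\e+Ae^{-\lambda x}).
\end{equation}
In particular, a front-like solution satisfies, locally uniformly in $t\ge0$,
\begin{equation}\label{ends}
\liminf_{x\to-\infty}\,(u-\rho^+)\ge0,\qquad\limsup_{x\to+\infty}\,(u-\rho^-)\le0 .
\end{equation}

For a periodic steady state $q$, let $\mu(q)$ be the largest periodic eigenvalue of $\mathcal L_q=\partial_x(a\partial_x)+\partial_uf(x,q(x))$. The next lemma says that a state with $\mu(q)\le0$ behaves like a strictly stable one in any moving frame. Such supersolutions were used in \cite[Lemma 4.3]{DGM} and \cite[Claim 4.3]{GM} to show that upper states are isolated. Here they replace all non-degeneracy assumptions.

\begin{lemma}\label{lem:exp}
Let $\mu(q)\le0$ and $\gamma>0$. For every small $\lambda>0$ there is a positive periodic function $\phi$ such that $\psi=e^{-\lambda(x-\gamma t)}\phi(x)$ satisfies, for all small $\delta>0$,
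\begin{equation}\label{psi}
\partial_t\psi-\partial_x(a\partial_x\psi)\ge\psi\,\max_{|s|\le\delta}\partial_uf(x,q(x)+s).
\end{equation}
Let $D$ be a strip $[t_1,t_2]\times\R$, or the part of it on one side of a line $x=\gamma't+M$. Let $v$ be a bounded subsolution and $w$ a bounded supersolution in $D$, both within $\delta$ of $q$ wherever $v>w$. If $\kappa>0$ and $v-w\le\kappa\psi$ on the parabolic boundary of $D$, then $v-w\le\kappa\psi$ in $D$.
\end{lemma}

\begin{proof}
Let $k(\lambda)$ and $\phi$ be the principal periodic eigenvalue and eigenfunction of $e^{\lambda x}\mathcal L_qe^{-\lambda x}$. Being a simple eigenvalue, $k$ is smooth. It is even, because taking adjoints changes $\lambda$ into $-\lambda$. Thus $k(\lambda)\le\mu(q)+C\lambda^2<\gamma\lambda$ for small $\lambda>0$. The left side of \eqref{psi} equals $(\partial_uf(x,q)+\gamma\lambda-k(\lambda))\psi$, which gives \eqref{psi}. The last assertion is the maximum principle for $v-w-\kappa\psi$ on the set where this function is positive.
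\end{proof}

\begin{lemma}\label{lem:stab}
Let $q$ be a periodic steady state.
\begin{enumerate}[$(a)$]
\item If $q$ is stable from above, then $\mu(q)\le0$, and there are periodic stationary supersolutions $\sigma>q$ arbitrarily close to $q$.
\item If $q$ is the upper state of a wave $U$ with speed $c>0$, then $\mu(q)\le0$, and there are periodic stationary subsolutions $\sigma<q$ arbitrarily close to $q$. For small $\delta>0$, the solution starting from $q-\delta$ converges to $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi>0$ be the principal eigenfunction of $\mathcal L_q$. If $\mu(q)\le0$, then $\mathcal L_q$ is invertible on $\varphi^\perp$. The implicit function theorem then gives, for small $|s|$, periodic functions $\sigma_s=q+s\varphi+o(s)$, continuous in $s$, and numbers $\nu(s)$ with
\[
(a\sigma_s')'+f(x,\sigma_s)=\nu(s)\varphi .
\]
We use the sweeping principle: a periodic steady state lying above one member of a continuous family of strict periodic subsolutions lies above all of them.

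$(a)$ Suppose that $\mu(q)>0$, or that $\mu(q)\le 0$ and $\nu>0$ on some $(0,s_0]$. Then $q+s\varphi$, respectively $\sigma_s$, is a strict subsolution for all small $s>0$. The solutions starting from these functions increase in time, and by sweeping they leave a fixed neighborhood of $q$. This contradicts stability.

$(b)$ Suppose that $\mu(q)>0$. Inserting cut-offs of $\varphi$ in the Rayleigh quotient shows that the principal Dirichlet eigenvalue of $\mathcal L_q$ on a large interval is positive. Let $\varphi_1>0$ be the eigenfunction. For small $\e$, the function $q-\e\varphi_1$ is a supersolution on this interval and lies above $U(0)$. This prevents $U(t)\to q$ as $t\to+\infty$. Hence $\mu(q)\le0$.

If $\nu(s)\le0$ for some $s<0$ close to $0$, Lemma \ref{lem:exp} with $\gamma=c/2$ gives $U\le\sigma_s+\kappa\psi$ for $t\ge0$ and some $\kappa$. This is false along $x=3ct/4$. So $\sigma_s$ is a strict subsolution for all $s$ in some $[-s_0,0)$. By sweeping, the solution starting from $\sigma_{-s_0}$ increases to $q$.
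\end{proof}

\section{Existence of the critical terrace}\label{sec:ex}

We prove Theorem \ref{th:ex}, except for $(iii)$, which is contained in Corollary \ref{cor:fin} and is not used before. We begin by recalling the construction of \cite{N}.

\paragraph{Critical solutions.}
Let $h^y$ be the solution with datum $p\mathbf 1_{\{x<y\}}$. We call $h^0$ the \emph{Heaviside solution}. Note that $h^y(t,x+L)=h^{y-L}(t,x)\le h^y(t,x)$. For $t>0$, the map $y\mapsto h^y(t,0)$ increases strictly and continuously from $0$ to $p(0)$. Given $\alpha\in(0,p(0))$, define $X_\alpha(t)$ by $h^{-X_\alpha(t)}(t,0)=\alpha$. By \eqref{lip},
\begin{equation}\label{lin}
|X_\alpha(t)|\le C_\alpha(1+t).
\end{equation}
A Heaviside datum is steeper than any function between $0$ and $p$. By Lemma \ref{lem:z}, every limit point of $h^{-X_\alpha(t)}(t+\cdot,\cdot)$ as $t\to+\infty$ is therefore critical. Distinct critical solutions are strictly ordered. So there is exactly one critical solution $V_\alpha$ with $V_\alpha(0,0)=\alpha$, and
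\begin{equation}\label{hV}
h^{-X_\alpha(t)}(t+s,x)\to V_\alpha(s,x)\quad\text{locally uniformly as }t\to+\infty.
\end{equation}
In particular $V_\alpha(t,x+L)\le V_\alpha(t,x)$. The states $V_0=0$ and $V_{p(0)}=p$ are also critical. The set of critical solutions is compact for locally uniform convergence, so $\alpha\mapsto V_\alpha$ is an increasing homeomorphism from $[0,p(0)]$ onto it. Time shifts act on this interval as a continuous flow. Hence each $V_\alpha$ is stationary or strictly monotone in time.

Let $s>0$ and $k\in\Z$ satisfy $V_\alpha(s,kL)>\alpha$. For large $t$, \eqref{hV} gives $h^{-X_\alpha(t)-kL}(t+s,0)>\alpha$, that is, $X_\alpha(t+s)>X_\alpha(t)+kL$. The opposite inequality is treated in the same way, and we obtain
\begin{equation}\label{rot}
\begin{aligned}
V_\alpha(s,kL)>\alpha&\ \Longrightarrow\ \liminf_{t\to+\infty}X_\alpha(t)/t\ge kL/s,\\
V_\alpha(s,kL)<\alpha&\ \Longrightarrow\ \limsup_{t\to+\infty}X_\alpha(t)/t\le kL/s .
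\end{aligned}
\end{equation}
If $V_\alpha$ were periodic in $x$ but not stationary, one of these would apply for every $k$, contradicting \eqref{lin}. Thus $\PP$ is the set of spatially periodic critical solutions, and it is compact and totally ordered.

\paragraph{Proof of $(i)$.}
Let $V_\alpha$ lie strictly inside a gap $(q^-,q^+)$. As $k\to\pm\infty$, the translates $V_\alpha(t,x+kL)$ converge monotonically to platforms, hence to $q^\mp$. If some such $V_\alpha$ is stationary, we take it as $U_I$. Then $c_I=0$, and \eqref{rot} with $k=\pm1$ and $s\to+\infty$ gives $X_\alpha(t)/t\to0$.

Otherwise the flow has no fixed point inside the gap, which therefore consists of the time shifts of a single $V_\alpha=:U_I$. In particular $U_I(t,x-L)=U_I(t+T,x)$ for some $T\neq0$, so $U_I$ is a wave with speed $c_I=L/T$. The strong maximum principle gives $c_I\partial_tU_I>0$. Since $U_I(s,kL)-\alpha$ has the sign of $c_Is-kL$, \eqref{rot} gives $X_\alpha(t)/t\to c_I$.

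As $X_\alpha$ decreases with $\alpha$, the speeds are ordered. Moreover, \eqref{hV} and the monotonicity of $h^y$ under shifts by $L$ yield, for $\gamma_1<c_I<\gamma_2$,
\begin{equation}\label{hspread}
\liminf_{t\to+\infty}\inf_{x\le\gamma_1t}(h^0-q_I^+)\ge0,\qquad\limsup_{t\to+\infty}\sup_{x\ge\gamma_2t}(h^0-q_I^-)\le0 .
\end{equation}
We also note a consequence of the uniqueness of $V_\alpha$. If $r<q$ are platforms, the critical solutions of the pair $(r,q)$ are the $V_\alpha$ lying between $r$ and $q$. Its gaps and speeds are thus inherited from $(0,p)$.

\paragraph{Proof of $(ii)$.}
If infinitely many gaps satisfy $c_I\ge\e$, then along a sequence of them both $q_I^\pm$ converge to one platform $q$. Lemma \ref{lem:stab}$(b)$ gives $\mu(q_I^+)\le0$, so $\mu(q)\le0$. Apply Lemma \ref{lem:exp} with $\gamma=\e/2$. When $I$ lies within $\delta$ of $q$, the Heaviside solution of the pair $I$ stays below $q_I^-+\kappa\psi$ for some $\kappa$. This contradicts \eqref{hspread} for that pair.

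\paragraph{Proof of $(iv)$.}
Let $q\in\PP$ and let $(p_k)$ be a decomposition. By Lemma \ref{lem:z}$(a)$, each periodic function $q-p_k$ vanishes everywhere or nowhere. If $p_k<q<p_{k-1}$, then $q$ is not steeper than a wave connecting $p_k$ to $p_{k-1}$. Hence $q$ is one of the $p_k$. The rest follows from $(i)$. \qed

\section{Minimal speeds and Liouville properties}\label{sec:liou}

When a gap $I$ with positive speed is fixed, we write $q^\pm$, $U$, $c$ for $q_I^\pm$, $U_I$, $c_I$. We also set $T=L/c$ and $U^\tau(t,x)=U(t+\tau,x)$. We fix $\delta_0>0$ so small that $q^+-\delta_0>q^-$, that the solution starting from $q^+-\delta_0$ converges to $q^+$, and that Lemma \ref{lem:exp} holds at $q^+$ with $\gamma=c/2$, $\delta=\delta_0$ and some $\lambda$.

\subsection{Two one-sided lemmas}

In both lemmas, the maximum principle orders two solutions on a half-line, and steepness extends the order to $\R$. This combination comes from the proof of \cite[Theorem 4.1]{GM}.

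\begin{lemma}\label{lem:L}
Let $I$ be a gap with $c>0$ and let $v$ be an entire solution.
\begin{enumerate}[$(a)$]
\item If $v\ge q^+-\delta_0$ on $\{t\le0,\ x\le\gamma t+M\}$ for some $\gamma<c$ and $M\in\R$, then $v\ge q^+$.
\item If $v$ is a wave with upper state $q^+$ and speed $c$, then $v$ is a time shift of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v\ge q^+-\delta_0$ in $D=\{t\le t_1,\ x\le ct+M'\}$ and that $U^\tau\le v$ on the lateral boundary of $D$. We claim that $U^\tau\le v$ in $\R^2$.

Let $\psi=e^{-\lambda(x-ct/2)}\phi$ be given by Lemma \ref{lem:exp} at $q^+$. In $D$ we have $\psi\ge C^{-1}e^{-\lambda ct/2}$. So, for any $\kappa>0$, the inequality $U^\tau-v\le\kappa\psi$ holds at very negative times, and then in all of $D$ by Lemma \ref{lem:exp}. Thus $U^\tau\le v$ in $D$. Since $U^\tau\succ v$, Lemma \ref{lem:z}$(a)$ extends this inequality to all $x$, and the comparison principle extends it to all $t$.

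$(a)$ Given $\tau$, choose $M'$ so that $U^\tau<q^+-\delta_0$ on the line $x=ct+M'$. Since $\gamma<c$, the claim applies for $t_1$ negative enough. Now let $\tau\to+\infty$.

$(b)$ Choose $M'$ so that $v\ge q^+-\delta_0$ for $x\le ct+M'$. On the line $x=ct+M'$, both $v$ and $U^\tau$ are $T$-periodic in time. So there is a largest $\tau$ with $U^\tau\le v$ on this line, and equality holds somewhere. The claim and the strong maximum principle give $v\equiv U^\tau$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $q\in\PP$ with $\mu(q)\le0$. Let $v$ be an entire solution which exceeds $q$ somewhere and satisfies, for some $C,\lambda,\gamma>0$,
\[
v(t,x)\le q(x)+Ce^{-\lambda(x-\gamma t)}\qquad(t\le0,\ x\in\R).
\]
Then $q$ is the lower state of a gap with speed $c\ge\gamma$. If $c=\gamma$, there are $\tau\in\R$ and integers $m_n\to+\infty$ such that $v(t-m_nT,x-m_nL)\to U^\tau(t,x)$ locally uniformly.
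\end{lemma}

\begin{proof}
A platform $r>q$ is steeper than $v$ and exceeds it for large $x$ when $t\le0$, so $r\ge v$. Hence $q$ is neither $p$ nor a limit of larger platforms. It is thus the lower state of a gap $(q,q^+)$, with critical wave $U$ and speed $c$.

As $v$ is bounded, we may decrease $\lambda$. Take $\psi=e^{-\lambda(x-\gamma t/2)}\phi$ and $\delta<\min(q^+-q)$ from Lemma \ref{lem:exp} at $q$. Choose $M$ so that $v\le q+\delta$ for $t\le0$ and $x\ge\gamma t+M$. We claim that, if a critical solution $V\ge q$ satisfies $V\ge v$ on a half-line $\{x=\gamma t+M,\ t\le t_1\}$ with $t_1\le0$, then $V\ge v$ in $\R^2$. Indeed, $v-V\le C'e^{\lambda\gamma t/2}\psi$. Applying Lemma \ref{lem:exp} from an initial time tending to $-\infty$, we get $v\le V$ to the right of the half-line. Steepness and comparison conclude as before.

If $c<\gamma$, every translate $V=U(\cdot,\cdot+kL)$ approaches $q^+$ along the half-line as $t\to-\infty$. The claim gives $v\le V$, and $k\to+\infty$ gives $v\le q$, a contradiction.

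If $c=\gamma$, the claim shows that $U^\tau\ge v$ for large $\tau$. Take the least such $\tau$. Then
\[
\liminf_{t\to-\infty}\,(U^\tau-v)(t,ct+M)=0,
\]
for otherwise the claim would apply to a smaller shift. So some sequence $v(t-m_nT,x-m_nL)$ converges to an entire solution which lies below $U^\tau$ and touches it. This solution is $U^\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{th:liou}}

Statement $(i)$ follows from Lemma \ref{lem:L}. For $(ii)$ we adapt a sliding argument of Berestycki and Hamel \cite{BH}. We measure errors against $\omega=\partial_tU>0$, so that no information on the tails of $U$ is needed.

Let $U^{-\tau_0}\le v\le U^{\tau_0}$. By Harnack's inequality, a nonnegative entire solution $d$ of $\partial_td=\partial_x(a\partial_xd)+bd$, with $b$ bounded, satisfies
\begin{equation}\label{har}
d(t',x')\le C_R\,d(t,x)\quad\text{if }1\le t-t'\le R,\ |x-x'|\le R.
\end{equation}
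This applies to $\omega$. Since $\omega(t+T,x+L)=\omega(t,x)$, the values of $\omega$ at any two points at bounded distance are comparable, whatever the order of the times. Hence $|v-U|\le C\omega$, and interior estimates for $v-U$ give
\begin{equation}\label{hol}
|v(t+s,x)-v(t,x)|\le C|s|^{1/2}\omega(t,x)\qquad(|s|\le1).
\end{equation}

Fix $\iota\in\{-1,1\}$. Let $s^*$ be the least $s\ge0$ such that $v(t+s,x)\ge v(t+\iota T,x+\iota L)$ in $\R^2$; the value $s=2\tau_0$ is admissible. Suppose that $s^*>0$, and set
\[
d(t,x)=v(t+s^*,x)-v(t+\iota T,x+\iota L)\ge0.
\]
By \eqref{hol} and the minimality of $s^*$, there are points with $d(t_n,x_n)=o(\omega(t_n,x_n))$. Fix an integer $N$ with $Ns^*\ge2\tau_0+1$, and put
\[
t_n'=t_n-NT-1,\qquad P_j=\big(t_n'+j(\iota T-s^*),\,x_n+j\iota L\big),\quad 0\le j\le N .
\]
Then $v(P_j)-v(P_{j+1})=d(P_j-(s^*,0))$, so \eqref{har} gives $v(P_0)-v(P_N)=o(\omega(t_n,x_n))$. On the other hand,
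\[
v(P_0)-v(P_N)\ge U(t_n'-\tau_0,x_n)-U(t_n'-Ns^*+\tau_0,x_n)\ge C^{-1}\omega(t_n,x_n).
\]
This contradiction shows that $s^*=0$ for both values of $\iota$. So $v$ is a wave with speed $c$, and Lemma \ref{lem:L}$(b)$ applies. \qed

\subsection{Entire solutions of bounded width}

The next lemma is a weighted form of the construction of Fife and McLeod \cite{FM}, in the spirit of Rothe \cite{Rothe}.

\begin{lemma}\label{lem:FM}
Let $I$ be a gap with $c>0$ and let $\lambda>0$ be small. There are $\e_0\in(0,\delta_0)$ and $C>0$ such that, with $\mathcal E=Ce^{-\lambda(x-ct/2)}$, the following holds for solutions $q^-\le w\le q^+$ on $t\ge0$.
\begin{enumerate}[$(a)$]
\item If $w(0)\ge\min\{U(0),q^+-\e_0\}$, then $w\ge U^{-1}-\mathcal E$.
\item Suppose that $\mu(q^-)\le0$. Then in $(a)$ one may replace $U(0)$ by $U(0)-\e_0e^{-\lambda x}\mathbf 1_{\{x\ge0\}}$. Moreover, $w(0)\le U(0)+\e_0e^{-\lambda x}$ implies $w\le U^{1}+\mathcal E$.
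\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi^\pm$ and $\delta$ be given by Lemma \ref{lem:exp} at $q^\pm$ with $\gamma=c/2$. If $\mu(q^-)>0$, set $\psi^-=0$ instead. Write $z=x-ct$, $\beta=\lambda c/2$ and $\zeta(t)=1-e^{-\beta t}$. Take a smooth function $0\le\chi\le1$ equal to $1$ for $z\le0$ and to $0$ for $z\ge1$, and define
\[
\Psi=\chi(z)\psi^++(1-\chi(z))\psi^-,\qquad w_\pm=U(t\pm\zeta(t),x)\pm\eta\Psi .
\]
Let $\sigma$ be a periodic stationary subsolution with $q^+-\delta<\sigma<q^+$. Choose $M\ge1$ so that $U^{-1}>\sigma$ for $z\le-M$ and $U^1<q^-+\delta/2$ for $z\ge M$. With $\mathcal Nw=\partial_tw-\partial_x(a\partial_xw)-f(x,w)$, we have
\[
\pm\mathcal Nw_\pm=\beta e^{-\beta t}\partial_tU(t\pm\zeta,x)+\eta\big(\partial_t\Psi-\partial_x(a\partial_x\Psi)-b_\pm\Psi\big),
\]
where $b_\pm$ is a value of $\partial_uf(x,\cdot)$ between $U(t\pm\zeta,x)$ and $w_\pm$.

For $|z|\le M$, the derivative $\partial_tU$ has a positive lower bound and the bracket is $O(e^{-\beta t})$. So the right side is positive for small $\eta$. By \eqref{psi}, it is also nonnegative for $z\ge M$ if $\eta$ is small, and for $z\le-M$ wherever $|w_\pm-q^+|\le\delta$. Decreasing $\eta$, we also have $w_->\sigma$ at $z=-M$.

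Therefore $\min\{w_+,q^+\}$ is a generalized supersolution. The function equal to $\max\{w_-,\sigma\}$ for $z\le-M$ and to $w_-$ elsewhere is a generalized subsolution. At $t=0$ the latter lies below $U(0)$, and below $q^+-\e_0$ for small $\e_0$. If $\mu(q^-)\le0$, we can also require $\eta\Psi(0,x)\ge\e_0e^{-\lambda x}$. The comparison principle gives all the assertions.
\end{proof}

\begin{proposition}\label{prop:width}
Let $I$ be a gap with $c>0$ and $\mu(q^-)\le0$. Let $v$ be an entire solution. Suppose that there are $C,\lambda_0>0$ and a function $Y$ such that, for all $t\le0$,
\[
v(t,x)\ge q^+(x)-\delta_0\ \text{ for }x\le Y(t),\qquad v(t,x)\le q^-(x)+Ce^{-\lambda_0(x-Y(t))}\ \text{ for }x\in\R.
\]
Then $v$ is a time shift of $U$.
\end{proposition}

\begin{proof}
We may assume $\lambda_0\le1$. Since $q^\pm\succ v$, we have $q^-\le v\le q^+$. For large $k$, the function $U(0,\cdot+kL)$ is smaller than $v(0,\cdot)$ at $Y(0)$, hence also to the right of $Y(0)$. Thus $U(0,x)-q^-(x)=O(e^{-\lambda_0x})$. Apply Lemma \ref{lem:FM} with $\lambda<\lambda_0$. Then
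\begin{equation}\label{push}
U(0,x)-\e_0e^{-\lambda x}\le q^-(x)\quad\text{for large }x.
\end{equation}
By the choice of $\delta_0$ and \eqref{lip}, there are $S,R>0$ such that $v(t,x)\ge q^+-\e_0$ for $t\le0$ and $x\le Y(t-S)-R$. The hypotheses and \eqref{lip} also show that $Y(t)-Y(t-S)$ is bounded above. Hence $v(t,x)\ge q^+-\e_0$ for $x\le Y(t)-R'$, with $R'$ independent of $t\le0$.

Using \eqref{push}, we can therefore find integers $k_n^\pm=Y(-n)/L+O(1)$ such that $v(t-n,x+k_n^-L)$ satisfies the lower hypothesis of Lemma \ref{lem:FM}$(b)$ and $v(t-n,x+k_n^+L)$ satisfies the upper one. With $\tau_n^\pm=n+k_n^\pm T$, this gives for $t\ge-n$
\[
U^{\tau_n^--1}-\mathcal E_n^-\le v\le U^{\tau_n^++1}+\mathcal E_n^+,\qquad \mathcal E_n^\pm=Ce^{-\lambda c(t+n)/2}e^{-\lambda(x-ct-c\tau_n^\pm)} .
\]
Evaluating the first inequality at $(0,c\tau_n^-)$ shows that $\tau_n^-$ is bounded above. Evaluating the second at $(0,c\tau_n^+)$ shows that $\tau_n^+$ is bounded below. Since $\tau_n^+-\tau_n^-$ is bounded, both sequences are bounded. Letting $n\to\infty$ traps $v$ between two time shifts of $U$, and Theorem \ref{th:liou}$(ii)$ applies.
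\end{proof}

\section{Convergence of front-like solutions}\label{sec:cv}

In this section $u$ is a front-like solution. We repeatedly take limit orbits at times when a level set reaches a record position in a moving frame. Related devices appear in \cite{GHR,Ro}. Controlling the width of a front through an exponential bound on its leading edge is an idea found in \cite{Z}.

\subsection{Spreading speeds}

Let $q<p$ be a platform with $\mu(q)\le0$, and let $\gamma>0$. Take $\lambda\le1$ and a small $\delta$ as in Lemma \ref{lem:exp}. By \eqref{ends}, for $t_0$ large and $t\ge t_0$ we can define
\begin{equation}\label{BX}
B(t)=\max\{x:u(t,x)\ge q(x)+\delta\},\qquad X(t)=\max_{t_0\le s\le t}\{B(s)+\gamma(t-s)\}.
\end{equation}
Here $B$ is locally bounded and upper semicontinuous, and $X(t)-\gamma t$ is nondecreasing.

\begin{lemma}\label{lem:tail}
If $X(t)-\gamma t\to+\infty$, then there is $C>0$ such that
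\begin{equation}\label{tail}
u(t,x)\le q(x)+Ce^{-\lambda(x-X(t))}+o(1)\quad\text{as }t\to+\infty,\text{ uniformly in }x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\e<\delta$. There are a periodic stationary supersolution $\sigma$ with $q\le\sigma\le q+\e$, and a time at which $u\le\sigma$ near $+\infty$. Indeed, if $q>0$, or if $q=0$ and $u_0$ vanishes near $+\infty$, we take $\sigma=q$. Otherwise $q=0$ is stable from above, and we use Lemma \ref{lem:stab}$(a)$ and \eqref{ends}. By \eqref{lip}, $u(t_\e)\le\sigma+C_\e\psi(t_\e)$ for some $t_\e\ge t_0$ and $C_\e>0$.

Fix a large $t$, and put $m=X(t)-\gamma t$ and $\kappa=\delta e^{\lambda m}/\min\phi$, so that $\kappa\ge C_\e$. In the region $\{t_\e\le s\le t,\ x\ge m+\gamma s\}$ we have $u\le q+\delta$, and Lemma \ref{lem:exp} gives $u\le\sigma+\kappa\psi$. At $s=t$ this reads $u\le q+\e+Ce^{-\lambda(x-X(t))}$ for $x\ge X(t)$, with $C$ independent of $\e$. For $x\le X(t)$ the bound is trivial if $C\ge\max p$.
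\end{proof}

\begin{proposition}\label{prop:spread}
\begin{enumerate}[$(a)$]
\item If $I$ is a gap and $0<\gamma<c_I$, then
\[
\liminf_{t\to+\infty}\ \inf_{x\le\gamma t}\,(u-q_I^+)\ge0.
\]
\item Let $q\in\PP$ and $\gamma>0$. Unless $q$ is the lower state of a gap with speed at least $\gamma$,
\[
\limsup_{t\to+\infty}\ \sup_{x\ge\gamma t}\,(u-q)\le0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $0<\delta\le\delta_0$ and $\gamma<\gamma'<c$. By \eqref{ends}, for $t\ge t_0$ with $t_0$ large, the function $A(t)=\min\{x:u(t,x)\le q^+(x)-\delta\}$ is locally bounded and lower semicontinuous. It suffices to show that $A(t)-\gamma't$ is bounded below. If it is not, there are times $t_n\to+\infty$ at which it attains its minimum over $[t_0,t_n]$. A limit orbit $v$ at $(t_n,A(t_n))$ satisfies $v\ge q^+-\delta$ for $t\le0$ and $x\le x_0+\gamma't$, with equality at $(0,x_0)$. This contradicts Lemma \ref{lem:L}$(a)$.

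$(b)$ We may assume $q<p$. Suppose first that $\mu(q)>0$. Then $q$ is not stable from above, so it is not a limit of larger platforms. It is thus the lower state of a gap, whose speed is less than $\gamma$. By \eqref{ends} or $(F2)$, $u\le q$ near $+\infty$ at some time. Hence $u$ lies below a translate of the Heaviside solution of the pair $(q,p)$, and \eqref{hspread} applies.

Now let $\mu(q)\le0$. Choose $\gamma'\in(0,\gamma)$ such that $q$ is not the lower state of a gap with speed at least $\gamma'$, and use $\gamma'$ in \eqref{BX}. If the conclusion fails, then $B(t)-\gamma't$ is unbounded above for small $\delta$. So Lemma \ref{lem:tail} applies, and $X(t_n)=B(t_n)$ for some $t_n\to+\infty$. A limit orbit $v$ at $(t_n,B(t_n))$ satisfies $v(0,x_0)=q(x_0)+\delta$ and $v\le q+Ce^{-\lambda(x-\gamma't)}$ for $t\le0$. This contradicts Lemma \ref{lem:R}.
\end{proof}

\begin{corollary}\label{cor:fin}
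Let $I$ be a gap with $c>0$, and let $r$ be any periodic steady state with $0\le r<q^+$. Then the pair $(r,q^+)$ has finitely many platforms, and all its gaps have speed at least $c$.
\end{corollary}

\begin{proof}
The Heaviside solution of $(r,q^+)$ lies above that of $(0,q^+)$. By \eqref{hspread} it tends to $q^+$ uniformly on $x\le\gamma t$, for every $\gamma<c$. Applying Proposition \ref{prop:spread}$(b)$ to this solution, we see that every platform of $(r,q^+)$ other than $q^+$ is the lower state of a gap with speed at least $c$. By Theorem \ref{th:ex}$(ii)$ there are finitely many such gaps.
\end{proof}

The case $r=0$ gives Theorem \ref{th:ex}$(iii)$.

\subsection{Persistence of plateaus}

From now on we fix a gap with $c>0$. We show that a long plateau at height $q^+$ survives along a ray of positive speed, whatever lies behind it.

We need the classical link between energy and direction of motion (compare \cite{DHZ}). Set
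\[
\mathcal J(w)=\int_0^L\Big(\tfrac12a\,(w')^2-\int_0^{w(x)}f(x,s)\,ds\Big)dx .
\]
Let $V$ be an entire solution with $V(t+T',x+L)=V(t,x)$ for some $T'>0$, which converges to distinct periodic steady states as $t\to\pm\infty$. With $\Phi(t)=(a\,\partial_xV\partial_tV)(t,0)$, we have
\[
\frac{d}{dt}\mathcal J(V(t))=-\int_0^L(\partial_tV)^2dx+\Phi(t-T')-\Phi(t).
\]
Since $\Phi(\pm\infty)=0$, integration in time gives
\begin{equation}\label{energy}
\mathcal J(V(+\infty))<\mathcal J(V(-\infty)).
\end{equation}

\begin{lemma}\label{lem:plateau}
For every $\delta>0$ there are $M,\eta>0$ with the following property. Let $y:[s_0,t]\to\R$ be continuous, and suppose that $u(s,\cdot)\ge q^+-\eta$ on $[y(s)-M,y(s)+M]$ for all $s\in[s_0,t]$. Then
\[
u(t,\cdot)\ge q^+-\delta\quad\text{on }\big[y(s_0)+\tfrac c4(t-s_0),\,y(t)\big].
\]
\end{lemma}

\begin{proof}
Put $\gamma=c/4$. We may assume that $\delta\le\delta_0$ and that Lemma \ref{lem:exp} holds at $q^+$ with this $\gamma$ and $\delta$. Each point of the interval has the form $y(s)+\gamma(t-s)$. It therefore suffices to find $M,\eta$ such that, for every $y$, the solution with datum $(q^+-\eta)\mathbf 1_{[y-M,y+M]}$ is at least $q^+-\delta$ on the ray $x=y+\gamma t$, $t\ge0$.

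Suppose that this fails for $M=2n$, $\eta=1/n$ and $y=y_n$, and call $u_n$ the corresponding solution. Let $t_n$ be the first time at which $u_n=q^+-\delta$ at some point $x_n$ of the strip $|x-y_n-\gamma t|\le n$. On bounded time intervals $u_n-q^+\to0$ uniformly in this strip, so $t_n\to+\infty$. The point $x_n$ is at distance at least $n$ from one side of the strip. Passing to the limit around $(t_n,x_n)$, we obtain an entire solution $0\le v\le q^+$ with $v(0,x_0)=q^+(x_0)-\delta$, such that $v\ge q^+-\delta$ on one of the sets
\[
\{t\le0,\ x\le x_0+\gamma t\},\qquad\{t\le0,\ x\ge x_0+\gamma t\}.
\]
The first case contradicts Lemma \ref{lem:L}$(a)$.

In the second case, let $\rho$ be the solution starting from $q^+-\delta$. For $t'<0$, Lemma \ref{lem:exp} gives $\rho(t-t',x)-v(t,x)\le\kappa\psi(t,x)$ for $t'\le t\le0$ and $x\ge x_0+\gamma t$, with $\kappa$ independent of $t'$. Letting $t'\to-\infty$, we find
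\[
q^+-v\le Ce^{-\lambda(x-\gamma t)}\qquad(t\le0,\ x\in\R).
\]
Now $q^+-v$ solves \eqref{E} with the reaction term $f(x,q^+)-f(x,q^+-\cdot)$, between the steady states $0$ and $q^+$. The principal eigenvalue at $0$ is $\mu(q^+)\le0$. By Lemma \ref{lem:R}, this equation has a wave $\widetilde U$ with lower state $0$ and positive speed. Then $V=q^+-\widetilde U$ solves the original equation, with $V(-\infty)=q^+$ and $V(+\infty)=r$ for a periodic steady state $0\le r<q^+$. By \eqref{energy}, $\mathcal J(r)<\mathcal J(q^+)$.

However, Corollary \ref{cor:fin} joins $r$ to $q^+$ by finitely many waves with positive speeds. Applying \eqref{energy} to each of them gives $\mathcal J(q^+)<\mathcal J(r)$, a contradiction.
\end{proof}

\subsection{The leading edge}

\begin{proposition}\label{prop:edge}
There is a function $X(t)$ such that:
\begin{enumerate}[$(P1)$]
\item for any $t_n\to+\infty$, every limit orbit of $u$ at $(t_n,X(t_n))$ is a time shift of $U$;
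\item $\displaystyle\lim_{R\to+\infty}\ \limsup_{t\to+\infty}\ \sup_{x\ge X(t)+R}(u(t,x)-q^-(x))\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof when $\mu(q^-)\le0$]
Define $B$ and $X$ by \eqref{BX} with $q=q^-$, $\gamma=c/2$ and $\delta<\min(q^+-q^-)$. By Proposition \ref{prop:spread}$(a)$,
\begin{equation}\label{Bfast}
B(t)-c't\to+\infty\quad\text{for every }c'<c.
\end{equation}
So \eqref{tail} holds, and gives $(P2)$. By \eqref{tail} and \eqref{lip}, we have $0\le X(t+1)-X(t)\le C_1$ for some $C_1$. The function $\widehat X$ that interpolates $X$ linearly between integer times is thus Lipschitz, and $|\widehat X-X|\le C_1$.

Let $M,\eta$ be given by Lemma \ref{lem:plateau} for $\delta_0$. Choose $R_0$ so that $U<q^-+\delta/2$ for $x-ct\ge R_0$ and $U>q^+-\eta/2$ for $x-ct\le-R_0$. Put
\[
y(t)=\widehat X(t)-2R_0-M-C_1 .
\]
We call a time $t$ \emph{good} if $u(t,\cdot)\ge q^+-\eta$ on $[y(t)-M,y(t)+M]$. We call a sequence $t_n\to+\infty$ \emph{regular} if there are integers $i_n$ and reals $\tau,C$ such that
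\begin{gather}
u(t_n+t,i_nL+x)\to U^\tau(t,x)\quad\text{locally uniformly},\label{reg1}\\
\limsup_{n\to\infty}\,(X(t_n+t)-i_nL)\le ct+C\quad\text{for each }t\le0.\label{reg2}
\end{gather}

\emph{Step 1: there is a regular sequence.}
Take $c/2<c_j<c$ with $c_j\to c$. By \eqref{Bfast}, there is $r_j\ge j$ at which $B(t)-c_jt$ attains its maximum over $[t_0,r_j]$. Then
\[
X(r_j+t)\le B(r_j)+c_jt\qquad(t_0-r_j\le t\le0).
\]
By \eqref{tail}, a limit orbit $v$ at $(r_j,B(r_j))$ satisfies the hypotheses of Lemma \ref{lem:R} with $q=q^-$ and $\gamma=c$. So $v(t-m_nT,x-m_nL)\to U^\tau$. Set $t_n=r_{j}-m_nT$ and $i_n=\lfloor B(r_{j})/L\rfloor-m_n$, where $j=j(n)$ grows so fast that $t_n\to+\infty$, \eqref{reg1} holds, and $(c-c_{j})m_n\to0$. For fixed $t\le0$ and large $n$,
\[
X(t_n+t)-i_nL\le L+c_jt+(c-c_j)m_nT,
\]
which gives \eqref{reg2}.

\emph{Step 2: if $(t_n)$ is regular and $S>0$, then all times in $[t_n-S,t_n+S]$ are good for large $n$.}
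Write $X_n(t)=X(t_n+t)-i_nL$, and define $B_n$ likewise. On any compact time interval, $X_n$ is bounded above by \eqref{reg2}, and $B_n\le X_n$ is bounded below by \eqref{reg1}. So \eqref{reg1} gives $B_n(t)\le c(t+\tau)+R_0$ on that interval for large $n$. For $t'<-S$ and $|t|\le S$,
\[
X_n(t)=\max\Big\{X_n(t')+\tfrac c2(t-t'),\ \max_{t'\le s\le t}\big(B_n(s)+\tfrac c2(t-s)\big)\Big\}.
\]
For large $n$, the first entry is at most $c(t+t')/2+C+1$ and the second is at most $c(t+\tau)+R_0$. Fixing $t'$ negative enough, we get $X_n(t)\le c(t+\tau)+R_0$. In the shifted variables, the interval in the definition of a good time therefore stays bounded and lies in $\{x\le c(t+\tau)-R_0\}$. We conclude by \eqref{reg1}.

\emph{Step 3: if all times in $[s_n,t_n)$ are good and $t_n-s_n\to+\infty$, then every limit orbit $v$ at $(t_n,X(t_n))$ is a time shift of $U$, and the corresponding subsequence is regular.}
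Let $i_n=\lfloor X(t_n)/L\rfloor$. Along a subsequence, $y(t_n+t)-i_nL$ converges locally uniformly to a function $Y(t)$. Since $X(t)-ct/2$ is nondecreasing, for each $t<0$ the length of
\[
\big[y(s_n)+\tfrac c4(t_n+t-s_n),\ y(t_n+t)\big]
\]
tends to infinity. By Lemma \ref{lem:plateau} and continuity, $v\ge q^+-\delta_0$ for $t\le0$ and $x\le Y(t)$. By \eqref{tail}, $v\le q^-+Ce^{-\lambda(x-Y(t))}$. Proposition \ref{prop:width} gives $v=U^\tau$. The lower bound on $v$ then forces $Y(t)\le ct+C$, with $C$ depending only on $\tau$. This yields \eqref{reg2}.

\emph{Step 4: conclusion.}
Let $(s_n)$ be regular. Suppose that there are arbitrarily large times that are not good, and let $t_n$ be the infimum of those in $[s_n,+\infty)$. By Step 2, $t_n-s_n\to+\infty$. By Steps 3 and 2, all times in $[t_n,t_n+1]$ are good along a subsequence, a contradiction. So all large times are good, and Step 3 gives $(P1)$.
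\end{proof}

\begin{proof}[Proof when $\mu(q^-)>0$]
By Corollary \ref{cor:fin} and Lemma \ref{lem:stab}$(b)$, this case can occur only if $q^-=0$. Then $0$ is not stable from above, so $u\le h^{R}$ for some $R$ by $(F2)$. We shall compare $u$ with the translates of an auxiliary steep solution.

Take $\e_0$ from Lemma \ref{lem:FM}. Let $\sigma(t,x)$ be the solution starting from $\sigma_0=q^+-\e_0$; it tends to $q^+$. By \eqref{ends}, there is $t_0>0$ such that $\liminf_{x\to-\infty}(u(t,x)-\sigma_0(x))>0$ for all $t\ge t_0$. Put $g=h^R(t_0,\cdot)$ and move the origin of time to $t_0$, so that $u(0)\le g$. Let $W$ be the solution with datum $\min\{g,\sigma_0\}$, and set $W_k(t,x)=W(t,x-kL)$. Then $W_k$ is nondecreasing in $k$, and $W_k<\sigma$ for $t>0$.

We use the following observation. Let $v$ be an entire solution with $0<v<q^+$ at some point. If $v\succ U^\tau$, then $v$ and $U^\tau$ are identical or strictly ordered. Comparing them at that point shows:
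\begin{equation}\label{obs}
\begin{array}{l}
\text{if $v\succ U^\tau$ for arbitrarily large positive (negative) $\tau$,}\\
\text{then $v$ lies below (above) a time shift of $U$.}
\end{array}
\end{equation}

\emph{Step 1: limit orbits of $W$.}
Let $Z$ be the solution with datum $\min\{U(0),\sigma_0\}$. By Lemma \ref{lem:FM}$(a)$, $U^{-1}-\mathcal E\le Z\le U$. By Theorem \ref{th:liou}$(ii)$, the limit orbits of $Z$ at $(t_n,ct_n)$ are time shifts of $U$. We have $g\succ U(0,\cdot-kL)$ for all $k$, and taking the minimum with $\sigma_0$ preserves this relation. Hence $W(t)\succ Z(t,\cdot-kL)$ for all $t$ and $k$. So each limit orbit of $W$ is steeper than $U^{\tau+kT}$ for some $\tau$ and all $k\in\Z$. We apply this at points where $W(t_n,\cdot)=q^+/2$, and use \eqref{obs} and Theorem \ref{th:liou}$(ii)$. For any $t_n\to+\infty$ we obtain, along a subsequence, integers $i_n$ and a real $\tau$ with
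\begin{equation}\label{Wlim}
W(t_n+t,i_nL+x)\to U^\tau(t,x).
\end{equation}

\emph{Step 2: there are $t_1,k_0$ such that $u(t+t_1)\ge W_k(t)$ for $t\ge0$ and $k\le-k_0$.}
By Aronson's estimates \cite{Ar}, the heat kernel of $\partial_x(a\partial_x)$ lies between $C^{-1}t^{-1/2}e^{-C(x-y)^2/t}$ and $Ct^{-1/2}e^{-(x-y)^2/(Ct)}$ for all $t>0$. As $f(x,u)/u$ is bounded, for $t_1$ large enough we have $u(t_1)\ge g$ near $+\infty$. Also $u(t_1)>\sigma_0$ near $-\infty$, and $u(t_1)>0$ everywhere. Since $g(\cdot+kL)$ decreases to $0$ as $k\to+\infty$, we get $u(t_1)\ge W_{-k_0}(0)$ for large $k_0$.

\emph{Step 3: comparison for large positive $k$.}
By \eqref{lip} and comparison with periodic solutions, $u-\sigma$ satisfies the hypothesis of Lemma \ref{lem:z}$(c)$. So for $t\ge t_2$, with $t_2>0$ large, its last zero $\xi(t)$ is simple and continuous in $t$. We claim that, after increasing $k_0$,
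\begin{equation}\label{half}
u(t)\succ W_k(t)\quad\text{on }[\xi(t),+\infty),\qquad t\ge t_2,\ k\ge k_0 .
\end{equation}
Choose $R'$ so that $u<\sigma$ on $[0,t_2]\times[R',+\infty)$. As $k\to+\infty$, $W_k\to\sigma$ locally uniformly in $[0,+\infty)\times\R$. For large $k$ we thus have $u\le W_k$ on the parabolic boundary of this half-strip, hence inside it. On $[\xi(t_2),R']$, the function $(u-W_k)(t_2)$ is positive at the left end. It is also $C^1$-close to $(u-\sigma)(t_2)$, which has a simple zero at that end and is negative elsewhere. So it changes sign exactly once. This proves \eqref{half} at $t_2$, and Lemma \ref{lem:z}$(b)$ gives the rest.

A limit orbit $v$ of $u$ at $(t_n,\xi(t_n))$ satisfies $v(0,x)\le q^+(x)$ for $x\ge x_0$, with equality at $x_0$. Since $q^+\succ v$, Lemma \ref{lem:z}$(a)$ forces $v\equiv q^+$.

\emph{Step 4: conclusion.}
For $0<\delta<\min q^+$ and large $t$, put $B_\delta(t)=\max\{x:u(t,x)\ge\delta\}>\xi(t)$. Let $v$ be a limit orbit of $u$ at $(t_n,B_\delta(t_n))$. Then $v(0,x_0)=\delta$, so $v\not\equiv q^+$. By the end of Step 3, the distance from $(t_n,B_\delta(t_n))$ to the curve $\xi$ tends to infinity. Hence $\xi(t_n+t)-B_\delta(t_n)\to-\infty$ for each $t$.

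Put $j_n=\lfloor B_\delta(t_n)/L\rfloor$ and $k_n=j_n-i_n$. By \eqref{Wlim},
\[
W_{k_n+k}(t_n+t,j_nL+x)\to U^{\tau+kT}(t,x)\quad\text{for every }k\in\Z.
\]
Along a subsequence, one of three cases occurs.
\begin{itemize}
\item If $k_n\to-\infty$, Step 2 gives $v\ge U^{\tau-t_1+kT}$ for all $k$. Then $v\ge q^+$, which is impossible.
\item If $k_n\to+\infty$, \eqref{half} gives $v\succ U^{\tau+kT}$ for all $k$.
\item If $k_n$ is constant, Step 2 bounds $v$ below by a time shift of $U$, and \eqref{half} gives $v\succ U^{\tau+kT}$ for large $k$.
\end{itemize}
In the last two cases, $v$ lies between two time shifts of $U$ by \eqref{obs}, so it is one of them by Theorem \ref{th:liou}$(ii)$. Thus every $B_\delta$ satisfies $(P1)$. For $\delta'<\delta$, property $(P1)$ for $B_{\delta'}$ shows that $B_{\delta'}-B_\delta$ is bounded for large $t$. This gives $(P2)$ for $X=B_\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cv}}

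$(i)$ For large integers $n$, define $\theta(n)$ by $U(\theta(n),X(n))=u(n,X(n))$. By $(P1)$ and compactness, this is possible, $c\theta(n)-X(n)$ is bounded, and for every $R$
\begin{equation}\label{loc}
u(n+t,x)-U(\theta(n)+t,x)\to0\quad\text{uniformly for }|t|+|x-c\theta(n)|\le R .
\end{equation}
The difference $X(n+1)-X(n)$ is bounded above by $(P2)$ at time $n$ and \eqref{lip}. It is bounded below by \eqref{loc} and $(P2)$ at time $n+1$. Comparing \eqref{loc} for $n$ and $n+1$ then gives $\theta(n+1)-\theta(n)\to1$. Interpolate $\theta$ linearly and set $m_I(t)=\theta(t)-t=o(t)$. Then $u(t,x)-U(\theta(t),x)\to0$ uniformly for $|x-c\theta(t)|\le R$.

Let $\delta>0$, and take $R$ large. By $(P2)$, $u\le q^-+\delta$ for $x\ge c\theta(t)+R$ and large $t$. The function $y(s)=c\theta(s)-R$ satisfies the hypothesis of Lemma \ref{lem:plateau} from some time $s_0$ on. So $u\ge q^+-\delta$ on $[ct/2,c\theta(t)-R]$ for large $t$. The same holds on $(-\infty,ct/2]$ by Proposition \ref{prop:spread}$(a)$. This proves the uniform convergence.

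If $I$ lies above $J$, then at $x=c_I(t+m_I(t))$ we have $u>q_I^-\ge q_J^+$ for large $t$. So $U_J(t+m_J(t),x)-q_J^+(x)\to0$ at this point, which means that $x-c_J(t+m_J(t))\to-\infty$.

$(ii)$ For $r\le q$, write $[u]_r^q=\max\{r,\min\{u,q\}\}-r$. By Theorem \ref{th:ex}$(iii)$, the gaps with positive speed form a finite or infinite chain of adjacent gaps from $0$ to $\underline q$. Those with negative speed form such a chain from $p$ to $\overline q$. Therefore
\[
u=\sum_{c_I\ne0}[u]_{q_I^-}^{q_I^+}+[u]_{\underline q}^{\overline q}.
\]
The series $\sum(q_I^+-q_I^-)$ converges uniformly by Dini's theorem, so $(i)$ can be applied term by term. The last term vanishes if $\underline q=\overline q$. In general, Proposition \ref{prop:spread}$(b)$ shows that it tends to $0$ uniformly on $x\ge\e t$. By reflection, it approaches $\overline q-\underline q$ uniformly on $x\le-\e t$. \qed

\begin{remark}\label{rk:steep}
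In the proof of $(i)$ for positive speeds, $(F2)$ is used only to obtain Proposition \ref{prop:edge} when $q^-=0$. For the steep data of \cite[Theorem 1.11]{GM}, all limit orbits are critical, so that proposition holds at once with $X=B_\delta$. These data satisfy $(F1)$. Hence $(i)$, and $(ii)$ when $\underline q=\overline q$, hold for them as well.
\end{remark}

\section{Uniqueness of terraces}\label{sec:un}

We now prove Theorem \ref{th:un}. Let $\mathcal T=((p_k),(U_k))$ have speeds $c_k$, and let $I$ be a gap. By Theorem \ref{th:ex}$(iv)$, $q_I^+=p_{i-1}$ and $q_I^-=p_j$ for some $i\le j$. We first show that
\begin{equation}\label{order}
c_j\le c_I\le c_i .
\end{equation}

In case $(a)$, each pair $(p_k,p_{k-1})$ has a single gap, again by Theorem \ref{th:ex}$(iv)$. Any time shift of its critical wave is steeper than $U_k$, and conversely. If either wave is moving, they meet after a time shift, and so they coincide. Hence this gap has speed $c_k$ in all cases. The Heaviside solutions of the pairs $(p_j,p_{j-1})$, $I$ and $(p_i,p_{i-1})$ are in increasing order, and \eqref{order} follows from \eqref{hspread}.

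In case $(b)$, by reflection it suffices to prove $c_j\le c_I$. If $c_I<0$, this is the reflected form of Theorem \ref{th:liou}$(i)$. If $c_I\ge0$, consider the datum equal to $q_I^+$ for $x<0$ and to $U_j(0,\cdot)$ for $x\ge0$. It is front-like for the pair $I$, because $q_I^-$ is stable from above, and its solution lies above $U_j$. Proposition \ref{prop:spread}$(b)$ gives $c_j\le\gamma$ for every $\gamma>c_I$.

Since $c_i\le\dots\le c_j$, all these speeds equal $c_I$. If $c_I>0$, Theorem \ref{th:liou}$(i)$ shows that $U_i$ is a time shift of $U_I$, and so $i=j$. The case $c_I<0$ is symmetric. This identifies the moving waves of $\mathcal T$. If $\mathcal T$ has no zero speed, then no gap has zero speed, and every terrace satisfying $(a)$ or $(b)$ consists of the $U_I$. \qed

\section{Remarks on zero speeds}\label{sec:zero}

The exclusion of the zone $|x|=o(t)$ in Theorem \ref{th:cv}$(ii)$ reflects a real obstruction, the familiar pinning of layers. Let $a=1$, $p=1$ and
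\[
f(x,u)=\Lambda u(1-u)(u-\vartheta(x)),
\]
where $\frac14\le\vartheta\le\frac34$ and each extreme value is attained on an interval. For large $\Lambda$, the Dirichlet problem on an interval where $\vartheta=\frac14$ has a positive solution with maximum in $(\frac34,1)$. Inserting a flat piece of length $L$ at the maximum gives a compactly supported stationary subsolution, which exceeds $\frac34$ on a full period. In the same way, there is a stationary supersolution which equals $1$ outside a compact set and is less than $\frac14$ on a full period.

Place this compact set to the left of the support of the subsolution. A front-like datum between the two functions produces a solution that stays between them. Its limit orbits at $(t_n,0)$ violate the inequality $v(t,x+L)\le v(t,x)$, so none of them is critical. The dynamics of pinned fronts is studied further in \cite[Section 6]{GM} and \cite{DLX}.

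\section{Examples}

\subsection{Non-degenerate multistable equations}

Suppose that $0$ and $p$ are linearly stable and that $\mu(q)\ne0$ for every periodic steady state $q$ between them. A terrace exists by \cite{GR1,GR2}, so $\PP$ is finite. The planar-like data of \cite[Theorem 2.2]{GR2} are front-like. If no speed vanishes, Theorem \ref{th:cv} gives convergence to the terrace uniformly on $\R$, and a growing plateau appears between consecutive fronts even when their speeds agree. If some speeds vanish, all the moving fronts still emerge, and the other transitions are confined to $|x|=o(t)$.

\subsection{Degenerate equations and infinite terraces}

Let $p=1$ and $f=b(x)g(u)$, with $b>0$, $g\ge0$ and $g(0)=g(1)=0$. Integrating over a period shows that the periodic steady states are the zeros of $g$. There is no stationary wave, since $aU'$ would be monotone and vanish at $\pm\infty$. There is no wave with negative speed, by the reflected form of \eqref{energy}. So every gap has positive speed.

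If $g>0$ on $(0,1)$, there is a single gap. Every solution whose datum vanishes near $+\infty$ and satisfies $\liminf_{x\to-\infty}u_0>0$ converges, up to a sublinear time shift, to the unique wave of minimal speed. No condition on $g'(0)$ or $g'(1)$ is needed, and the wave may be pulled or pushed.

Finally, let
\[
g(u)=(1-u)^5\sin^2\frac{\pi}{1-u},\qquad g(1)=0.
\]
The zeros $1-1/n$ accumulate at $1$. By Lemma \ref{lem:stab}$(b)$, $1$ is not the upper state of any wave, so no decomposition exists and the existence and convergence theorems of \cite{GM} do not apply. The platforms form an infinite sequence increasing to $1$, the speeds are positive and tend to $0$, and $\underline q=\overline q=1$. Every solution whose datum vanishes near $+\infty$ and tends to $1$ at $-\infty$ converges to this infinite terrace, uniformly on $\R$.

\end{document}
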